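\documentclass{amsart}
\title[Frobenius-Schur theorem]{Frobenius-Schur theorem for arbitrary $C^*$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Real}{Real}
\DeclareMathOperator{\Form}{Form}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
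\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Shimizu's Frobenius-Schur theorem compares $*$-compatible real and dual structures on the simple objects of a semisimple $C^*$-category. We extend it to all real and dual structures and all objects of an arbitrary $C^*$-category, and further to finite group actions and to $C^*$-tensor categories. The correspondence holds up to automorphisms fixing all objects, and an example shows that these cannot be dispensed with. The same example answers a question of Reutter on $W^*$-categories in the negative. We also solve Shimizu's lifting problem for $*$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Frobenius-Schur theorem for $C^*$-categories}

All categories in this paper are linear over $\C$. An irreducible representation of a compact group is real if and only if it has a non-zero invariant symmetric bilinear form, and quaternionic if and only if it has a skew-symmetric one. Shimizu \cite{Sh} put this theorem of Frobenius and Schur into the following categorical form.

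A \emph{real structure} $\J=(J,i)$ on a category $\A$ consists of an anti-linear endofunctor $J$ and a natural isomorphism $i:\id\to JJ$ with $i_{JX}=J(i_X)$. A \emph{dual structure} $\D=(D,\eta)$ consists of a linear contravariant endofunctor $D$ and a natural isomorphism $\eta:\id\to DD$ with $D(\eta_X)\eta_{DX}=\id$. For $X\in\A$ and $\varepsilon=\pm1$, put
\begin{align*}
 \Real_\J^\varepsilon(X)&=\{j:X\xrightarrow{\ \sim\ }JX \mid J(j)j=\varepsilon i_X\},\\
 \Form_\D^\varepsilon(X)&=\{f:X\xrightarrow{\ \sim\ }DX \mid D(f)\eta_X=\varepsilon f\}.
\end{align*}
Suppose that $\End(X)=\C$. Then $\Real^\varepsilon_\J(X)$ is non-empty for at most one $\varepsilon$. The \emph{signature} $\sigma_\J(X)$ is this $\varepsilon$, or $0$ if there is none. The \emph{Frobenius-Schur indicator} $\nu_\D(X)$ is obtained in the same way from $\Form_\D^\varepsilon(X)$. In a $C^*$-category every non-zero morphism $X\to DX$ is then invertible, so $\nu_\D(X)$ is also the trace of $f\mapsto D(f)\eta_X$ on $\Hom(X,DX)$.

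A real or dual structure on a $C^*$-category is \emph{$*$-compatible} if its functor commutes with $*$ and its natural isomorphism is unitary. By \cite[Theorem 4.4]{Sh}, the rule $(J,i)\mapsto(J\circ *,i)$ gives a bijection between the equivalence classes of $*$-compatible structures of the two kinds. The main theorem of that paper \cite[Theorem 4.7]{Sh} says that corresponding structures satisfy
\begin{equation}\label{eq:FS}
 \sigma_\J(X)=\nu_\D(X).
\end{equation}
Its hypotheses are:
\begin{enumerate}
\item[(H1)] $\A$ is abelian with finite-dimensional morphism spaces, hence semisimple;
\item[(H2)] $\J$ and $\D$ are $*$-compatible;
\item[(H3)] $X$ is simple.
\end{enumerate}

\subsection{Related results and problems}

Rumynin and Taylor \cite{RT} compared the anti-linear and the bilinear representations of a finite $C_2$-graded group on finite-dimensional spaces. They showed in particular that the isomorphism classes correspond and that the automorphism groups are homotopy equivalent. Adams and Ta\"ibi \cite{AT} proved a comparison of the same flavour for the Galois cohomology of reductive groups. Real forms of fusion categories are related to Frobenius-Schur indicators in \cite{BHP,Ga2}.

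For semisimple categories, (H2) can be removed by polar decomposition, because every linear functor between them is isomorphic to a $*$-functor \cite[Proposition 2.3]{Re}. Reutter \cite{Re} proved the corresponding statement for monoidal equivalences of unitary fusion categories. He also proved that the $C^*$-structure of a semisimple $C^*$-tensor category is unique; see \cite{Pi} for related independent work. These results all concern finite-dimensional morphism spaces. When (H1) and (H2) both fail, it is not clear which dual structure should be attached to $\J$, since $(J\circ *)^2$ need not be isomorphic to the identity.

\begin{problem}\label{pr:1}
Is there a Frobenius-Schur theorem without (H1), (H2) and (H3)?
\end{problem}

For $W^*$-categories, the obvious approach would need a positive answer to the following question from the introduction of \cite{Re}.

\begin{problem}[Reutter]\label{pr:2}
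Must an equivalence of $W^*$-categories be isomorphic to a $*$-functor?
\end{problem}

The same difficulty appears in \cite[Remark 5.7]{Sh}. It is settled there, in Appendix~A, for finite direct sums of finite-dimensional irreducible representations.

\begin{problem}[Shimizu's lifting problem]\label{pr:3}
Let $A$ be a $*$-algebra with a real form. On which categories of $*$-representations can the dual module functor be made into a $*$-functor?
\end{problem}

\subsection{Summary of results}

In \S\ref{sec:actions}, we regard real and dual structures as actions of the group of order two. We call two actions \emph{similar} if they become equivalent after conjugation by an automorphism of $\A$ that fixes every object. Under (H1), similarity is the same as equivalence.

In \S\ref{sec:structures}, we show that the set of all $C^*$-structures on a category is complete and non-positively curved in a suitable sense. Hence a finite group of automorphisms of the category fixes one of them.

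In \S\ref{sec:FS}, we answer Problem~\ref{pr:1}. Let $\A$ be \emph{any} $C^*$-category. We obtain a canonical bijection
\begin{equation}\label{eq:bij}
 \mathbb{D}:\frac{\{\text{real structures on }\A\}}{\text{similarity}}
 \longrightarrow\frac{\{\text{dual structures on }\A\}}{\text{similarity}},
\end{equation}
which depends only on the underlying linear category. If $\J$ corresponds to $\D$, then for \emph{every} object $X$ there is a homotopy equivalence
\begin{equation}\label{eq:he}
 \Real^\varepsilon_\J(X)\simeq\Form^\varepsilon_\D(X)
\end{equation}
inducing a bijection of $\Aut(X)$-orbits. For $\End(X)=\C$ this gives \eqref{eq:FS}. Our main result, Theorem~\ref{thm:main}, proves this for actions of an arbitrary finite group.

In \S\ref{sec:tensor}, we prove the same theorem for $C^*$-tensor categories, which need not be rigid or semisimple. The case of the trivial group extends Reutter's uniqueness theorem to all $C^*$-tensor categories.

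In \S\ref{sec:W}, we show that similarity may be replaced by equivalence in \eqref{eq:bij} for a $W^*$-category with a generator, but not in general. There is a $W^*$-category with at most $\mathfrak c=2^{\aleph_0}$ equivalence classes of real structures and at least $2^{\mathfrak c}$ equivalence classes of dual structures. It also gives a negative answer to Problem~\ref{pr:2}.

In Appendix~\ref{sec:lift}, we answer Problem~\ref{pr:3}: the dual module functor lifts as soon as it lifts on each object separately. If $A$ is a $C^*$-algebra, it lifts on all representations.

The overall strategy is modelled on Cartan's fixed point argument for compact real forms. Proposition~\ref{prop:polar} is a many-object form of Okayasu's polar decomposition \cite{Ok}, which builds on \cite{Gar}. The barycenter in Lemma~\ref{lem:bary} is that of \cite{EH,ALM}. Strictification of group actions is a standard device; see, for example, \cite{Ga1}. We include proofs of these tools in the form in which we need them.

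\section{Group actions}\label{sec:actions}

\subsection{Conventions}

Categories are small relative to some universe, and need not have direct sums. A functor is linear or anti-linear, and covariant or contravariant. We record this as its \emph{type}, an element of $\mathsf T=\{\pm1\}^2$. An \emph{equivalence} is linear and covariant unless a type is specified. For an isomorphism $f:X\to Y$, define $F\br f:FX\to FY$ by
\[
 F\br{f}=F(f)\ \text{ if $F$ is covariant},\qquad
 F\br{f}=F(f)^{-1}\ \text{ if $F$ is contravariant}.
\]

We refer to \cite{GLR} for $C^*$- and $W^*$-categories. A \emph{$*$-functor} is a functor of any type that commutes with $*$. It is contractive, is isometric if fully faithful, and preserves positive elements and their powers. Every isomorphism $f$ in a $C^*$-category has a unique \emph{polar decomposition} $f=u|f|$, with $u$ unitary and $|f|$ positive.

\subsection{Actions and equivariant structures}

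Fix a finite group $G$ and a homomorphism $\tau:G\to\mathsf T$.

\begin{definition}
An \emph{action} $F$ of type $\tau$ on $\A$ consists of endofunctors $F_g$ of type $\tau(g)$ and natural isomorphisms $\mu_{g,h}:F_gF_h\to F_{gh}$, such that $F_1$, $\mu_{1,g}$, $\mu_{g,1}$ are identities and
\begin{equation}\label{eq:action}
 \mu_{g,hk,X}\,F_g\br{\mu_{h,k,X}}=\mu_{gh,k,X}\,\mu_{g,h,F_kX}.
\end{equation}
It is \emph{strict} if all $\mu_{g,h}$ are identities. An \emph{equivariant equivalence} $(E,\xi):(\A,F)\to(\B,F')$ is an equivalence $E$ with natural isomorphisms $\xi_g:F'_gE\to EF_g$ such that
\begin{equation}\label{eq:equivariant}
 E(\mu_{g,h,X})\,\xi_{g,F_hX}\,F'_g\br{\xi_{h,X}}=\xi_{gh,X}\,\mu'_{g,h,EX}.
\end{equation}
Two actions on $\A$ are \emph{equivalent} if there is such a pair with $E=\id$. They are \emph{similar} if there is such a pair with $EX=X$ for all objects $X$.

For $C^*$-categories, an action is \emph{$*$-compatible} if all $F_g$ are $*$-functors and $\mu$ is unitary. Likewise $(E,\xi)$ is \emph{$*$-compatible} if $E$ is a $*$-functor and $\xi$ is unitary.
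\end{definition}

Equivariant equivalences can be composed, and similarity is an equivalence relation. Under (H1), an equivalence fixing all objects is isomorphic to the identity, so similar actions are equivalent.

\begin{definition}
Let $X\in\A$, and let $\omega:G\times G\to U(1)$ be a function. We write $Z^\omega(F,X)$ for the set of families of isomorphisms $j_g:F_gX\to X$ such that
\[
 j_g\,F_g\br{j_h}=\omega(g,h)\,j_{gh}\,\mu_{g,h,X}\qquad(g,h\in G).
\]
The group $\Aut(X)$ acts on this set by $(\alpha\cdot j)_g=\alpha j_gF_g\br\alpha^{-1}$. In a $C^*$-category, we give $Z^\omega(F,X)$ and $\Aut(X)$ the norm topology.
\end{definition}

By \eqref{eq:equivariant} and the naturality of $\xi$, an equivariant equivalence gives a bijection
\begin{equation}\label{eq:Z}
 Z^\omega(F,X)\to Z^\omega(F',EX),\qquad (j_g)\mapsto(E(j_g)\,\xi_{g,X}),
\end{equation}
which is compatible with the actions of $\Aut(X)\cong\Aut(EX)$.

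\begin{remark}\label{rem:two}
Let $G=\{1,s\}$ and $u=\mu_{s,s}^{-1}$. Then \eqref{eq:action} reduces to $u_{F_sX}=F_s\br{u_X}$. So an action is a real structure if $F_s$ is anti-linear and covariant, and a dual structure if $F_s$ is linear and contravariant. Equivalence has the same meaning as in \cite{Sh}. If $\omega(s,s)=\varepsilon$ and the other values of $\omega$ are $1$, then $j\mapsto j_s^{-1}$ identifies $Z^\omega(F,X)$ with $\Real^\varepsilon_\J(X)$ or $\Form^\varepsilon_\D(X)$, respectively.
\end{remark}

\begin{lemma}\label{lem:transport}
Let $E:\A\to\B$ be an equivalence and $F'$ an action on $\B$. There is an action $F$ on $\A$, unique up to equivalence, for which $E$ extends to an equivariant equivalence. If $E$ is a $*$-functor of $C^*$-categories and $F'$ is $*$-compatible, then $F$ can be chosen $*$-compatible.
\end{lemma}
\begin{proof}
Choose objects $F_gX$ and isomorphisms $\xi_{g,X}:F'_gEX\to EF_gX$, trivially for $g=1$. Since $E$ is fully faithful, the naturality of $\xi_g$ defines $F_g$ on morphisms, and \eqref{eq:equivariant} defines $\mu$. The identity \eqref{eq:action} is inherited from $F'$. Two choices $\xi,\bar\xi$ are related by the equivalence $E^{-1}(\xi_g\bar\xi_g^{-1})$. For the last assertion, use polar decomposition to choose each $\xi_{g,X}$ unitary.
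\end{proof}

\subsection{Strictification}\label{subsec:strict}

Let $F$ be an action on $\A$. Let $\tilde\A$ be the category whose objects are the pairs $w=(k,X)$ with $k\in G$ and $X\in\A$, where
\[
 \pi w=F_kX,\qquad \Hom(w,w')=\Hom_\A(\pi w,\pi w').
\]
We have equivalences $\pi:\tilde\A\to\A$ and $\iota:\A\to\tilde\A$, $X\mapsto(1,X)$, with $\pi\iota=\id$. Put $gw=(gk,X)$ and $\gamma_{g,w}=\mu_{g,k,X}:F_g\pi w\to\pi(gw)$. Then \eqref{eq:action} reads
\begin{equation}\label{eq:gamma}
 \gamma_{g,hw}\,F_g\br{\gamma_{h,w}}=\gamma_{gh,w}\,\mu_{g,h,\pi w}.
\end{equation}
Let $\tilde F_g$ be the unique functor of type $\tau(g)$ with $\tilde F_gw=gw$ for which $\gamma_g:F_g\pi\to\pi\tilde F_g$ is natural.

\begin{lemma}\label{lem:strict}
\begin{enumerate}
\item $\tilde F$ is a strict action, and $(\pi,\gamma)$ is an equivariant equivalence.
\item The morphisms $\id_{F_gX}:(g,X)\to(1,F_gX)$ make $\iota$ an equivariant equivalence.
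\item An equivariant equivalence $(E,\xi):(\A,F)\to(\B,F')$ induces an equivalence $\tilde E:\tilde\A\to\tilde\B$ with $\tilde E(k,X)=(k,EX)$ and $\tilde E\tilde F_g=\tilde F'_g\tilde E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:gamma}, $\gamma_{gh}$ is natural as a transformation $F_{gh}\pi\to\pi\tilde F_g\tilde F_h$. Hence $\tilde F_g\tilde F_h=\tilde F_{gh}$, and \eqref{eq:gamma} is then \eqref{eq:equivariant} for $(\pi,\gamma)$.

(2) These morphisms are natural because $\gamma_{g,(1,X)}=\id$. Applying $\tilde F_g\br{-}$ to $\id:(h,X)\to(1,F_hX)$ gives $\mu_{g,h,X}^{-1}$, which proves \eqref{eq:equivariant}.

(3) For $w=(k,X)$, put $\delta_w=\xi_{k,X}:\pi'\tilde Ew\to E\pi w$. Define $\tilde E$ on morphisms by requiring $\delta$ to be natural. Now \eqref{eq:equivariant} reads
\begin{equation}\label{eq:delta}
 E(\gamma_{g,w})\,\xi_{g,\pi w}\,F'_g\br{\delta_w}=\delta_{gw}\,\gamma'_{g,\tilde Ew}.
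\end{equation}
Thus the identity morphisms $\pi'\tilde F'_g\tilde Ew\to\pi'\tilde E\tilde F_gw$ form a composite of natural isomorphisms. They are therefore natural, which means that $\tilde F'_g\tilde E=\tilde E\tilde F_g$.
\end{proof}

\section{$C^*$-structures}\label{sec:structures}

\subsection{Comparison of two $C^*$-structures}

A \emph{$C^*$-structure} on $\A$ is an anti-linear contravariant involution $a$, fixing all objects, that makes $\A$ a $C^*$-category. Its norm is given by $\|f\|_a^2=r(a(f)f)$, where $r$ is the spectral radius. Let $\Sigma(\A)$ be the set of $C^*$-structures on $\A$. If $E:\A\to\B$ is fully faithful of any type and $b\in\Sigma(\B)$, then $E\circ E^\#b=b\circ E$ defines an element $E^\#b\in\Sigma(\A)$.

Fix $a,b\in\Sigma(\A)$. Then $P=b\circ a$ is a linear automorphism of $\A$ fixing all objects.

\begin{lemma}\label{lem:spectrum}
On each space $\Hom(X,Y)$, the norms $\|\cdot\|_a$ and $\|\cdot\|_b$ are equivalent, and $P$ is a bounded operator with spectrum in $(0,\infty)$.
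\end{lemma}
\begin{proof}
The first part is Rickart's classical argument. We have
\begin{equation}\label{eq:rickart}
 \|f\|_a^2=r(a(f)f)\le\|a(f)\|_b\|f\|_b.
\end{equation}
Suppose that $f_n\to0$ and $a(f_n)\to f$ in the $b$-norm. By \eqref{eq:rickart}, both $f_n$ and $f-a(f_n)$ tend to $0$ in the $a$-norm, so $f=0$. By the closed graph theorem, $a$ is bounded for the $b$-norm. Now \eqref{eq:rickart} gives $\|f\|_a\le C\|f\|_b$ on $\Hom(X,Y)$. By symmetry the norms are equivalent, and so $P$ and $P^{-1}$ are bounded.

Let $\lambda$ be a boundary point of the spectrum of $P$. There are $x_n\in\Hom(X,Y)$ with $\|x_n\|_a=1$ and $Px_n-\lambda x_n\to0$. With $y_n=a(x_n)$, we get
\[
 b(y_n)y_n-\lambda\,a(y_n)y_n\to0\quad\text{in }B=\End(Y).
\]
The algebra $\ell^\infty(B)/c_0(B)$ is a $C^*$-algebra for both involutions. In it, the class of $(a(y_n)y_n)$ is $a$-positive of norm one, so its spectrum contains $1$. The class of $(b(y_n)y_n)$ is $b$-positive, so its spectrum lies in $[0,\infty)$. Hence $\lambda\ge0$, and $\lambda\neq0$ because $P$ is invertible. Finally, a compact subset of $\C$ whose boundary lies in $(0,\infty)$ lies there itself.
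\end{proof}

We can therefore define $\log P$ and $P^z=\exp(z\log P)$, for $z\in\C$, on each morphism space. For large $C$, the operator $\log P$ is a convergent power series in $1-P/C$ with real coefficients. This has the following consequence. If $Q$ also has positive spectrum and a bounded map $\Phi$ satisfies $\Phi P=Q\Phi$, then
\begin{equation}\label{eq:intertwine}
 \Phi P^z=Q^z\Phi\ \text{ for linear $\Phi$},\qquad
 \Phi P^z=Q^{\bar z}\Phi\ \text{ for anti-linear $\Phi$}.
\end{equation}

\begin{lemma}\label{lem:bilinear}
Let $P_k$ $(k=1,2,3)$ be bounded operators on Banach spaces $V_k$, with spectra in $(0,\infty)$. Let $\theta:V_1\times V_2\to V_3$ be a bounded bilinear map with $\theta(P_1x,P_2y)=P_3\theta(x,y)$. Then $\theta(P_1^zx,P_2^zy)=P_3^z\theta(x,y)$ for all $z\in\C$.
\end{lemma}
\begin{proof}
On the Banach space of bounded bilinear maps, consider the operator
\[
 L\psi=(\log P_3)\circ\psi-\psi\circ(\log P_1\times\id)-\psi\circ(\id\times\log P_2).
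\]
It is a sum of three commuting operators with real spectra, so its spectrum is real. The entire function $\varphi(z)=(e^z-1)/z$ has no real zero, so $\varphi(L)$ is invertible. By hypothesis $\varphi(L)L\theta=(e^L-1)\theta=0$. Hence $L\theta=0$ and $e^{zL}\theta=\theta$.
\end{proof}

\begin{proposition}\label{prop:polar}
Each $P^z$ is an automorphism of $\A$ fixing all objects. For real $t$, $P^{it}$ is isometric for $\|\cdot\|_a$. Moreover,
\[
 R_{a,b}:=P^{1/2}:(\A,a)\to(\A,b)
\]
is a $*$-functor. In particular, $\|f\|_b=\|P^{-1/2}f\|_a$.
\end{proposition}
\begin{proof}
The map $P^z$ fixes identity morphisms, and it preserves composition by Lemma~\ref{lem:bilinear}. Since $aP=P^{-1}a$, \eqref{eq:intertwine} gives $aP^z=P^{-\bar z}a$. So $P^{it}$ commutes with $a$, and $bP^{1/2}=PaP^{1/2}=P^{1/2}a$.
\end{proof}

\subsection{Barycenters}

\begin{definition}
A \emph{midpoint space} is a set $\Sigma$ with a separating family of pseudo-metrics, for which every Cauchy sequence converges, and a symmetric map $m:\Sigma^2\to\Sigma$. We require that $m(a,a)=a$ and that every $d$ in the family satisfies
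\begin{equation}\label{eq:convex}
 d(m(a,b),m(a,c))\le\tfrac12d(b,c).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:bary}
A midpoint space has continuous symmetric maps $\beta_n:\Sigma^n\to\Sigma$ which satisfy $\beta_n(a,\dots,a)=a$ and commute with every homeomorphism preserving $m$. If $G$ acts by such homeomorphisms, then $\beta_{|G|}((ga)_{g\in G})$ is a fixed point for every $a\in\Sigma$.
\end{lemma}
\begin{proof}
We construct $\beta_n$ by induction, together with the estimate
\begin{equation}\label{eq:lip}
 d(\beta_n(x),\beta_n(y))\le\frac1n\sum_kd(x_k,y_k).
\end{equation}
Take $\beta_1=\id$ and $\beta_2=m$. For $n\ge3$, define $T:\Sigma^n\to\Sigma^n$ by $(Tx)_k=\beta_{n-1}((x_l)_{l\ne k})$. The estimate for $n-1$ gives
\[
 d((Tx)_k,(Tx)_l)\le\frac{d(x_k,x_l)}{n-1},\qquad d((Tx)_k,x_k)\le\max_ld(x_l,x_k).
\]
So, as $N\to\infty$, all coordinates of $T^Nx$ converge to a single point, which we call $\beta_n(x)$. The same estimate gives $\sum_kd((Tx)_k,(Ty)_k)\le\sum_kd(x_k,y_k)$, and \eqref{eq:lip} follows in the limit. The other properties pass from $\beta_{n-1}$ to $\beta_n$. The last assertion follows from symmetry.
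\end{proof}

\subsection{The space of $C^*$-structures}

For $a,b\in\Sigma(\A)$ and $P=b\circ a$, put
\[
 m(a,b)=P^{1/4}aP^{-1/4}=P^{1/2}a,\qquad
 d_{X,Y}(a,b)=\sup_{0\ne f\in\Hom(X,Y)}\left|\log\frac{\|f\|_a}{\|f\|_b}\right|,
\]
where an empty supremum is $0$. By Proposition~\ref{prop:polar}, $m(a,b)$ is a $C^*$-structure, with norm $f\mapsto\|P^{-1/4}f\|_a$.

\begin{theorem}\label{thm:midpoint}
The set $\Sigma(\A)$ is a midpoint space. If it is non-empty, then every strict action of $G$ on $\A$ commutes with some $C^*$-structure.
\end{theorem}
\begin{proof}
Clearly $m(a,a)=a$, and $m(b,a)=P^{-1/2}b=m(a,b)$.

To prove \eqref{eq:convex}, put $Q=c\circ a$ and consider $\Phi(z)=Q^{-z/2}P^{z/2}$ on $\Hom(X,Y)$ with the $a$-norm. By Proposition~\ref{prop:polar}, $\|\Phi(z)\|$ depends only on $\operatorname{Re}z$, and
\[
 \|\Phi(0)\|\le1,\qquad\|\Phi(1)\|\le\exp d_{X,Y}(b,c).
\]
The three lines theorem gives $\|\Phi(\frac12)\|\le\exp\frac12d_{X,Y}(b,c)$. In other words,
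\[
 \|f\|_{m(a,c)}\le\exp\bigl(\tfrac12d_{X,Y}(b,c)\bigr)\,\|f\|_{m(a,b)}.
\]
Exchanging $b$ and $c$, we obtain \eqref{eq:convex}.

Next put $d=d_{X,Y}(a,b)$. On $\Hom(X,Y)$ with the $a$-norm, we have $\|P^{\pm1/2}\|\le e^d$. The three lines theorem and the group law give $\|P^z\|\le e^{2d|\operatorname{Re}z|}$ for all $z$. By Cauchy's estimate, $\|\log P\|\le e^{2d\rho}/\rho$ for all $\rho>0$. Therefore
\begin{equation}\label{eq:log}
 \|\log P\|\le2e\,d_{X,Y}(a,b).
\end{equation}
In particular, the pseudo-metrics separate points.

Let $(a_n)$ be a Cauchy sequence. On each morphism space, the norms $\|\cdot\|_{a_n}$ converge to an equivalent norm $\|\cdot\|$. Since $a_k-a_n=(a_ka_n-\id)a_n$, \eqref{eq:log} shows that the $a_n$ converge in operator norm on each morphism space. The limit $a$ is an anti-linear contravariant involution. Submultiplicativity and the $C^*$-identity pass to the limit. So does the inequality $\|t-a_n(f)f\|_{a_n}\le t$ for large $t$, which shows that $a(f)f$ is positive. Thus $a\in\Sigma(\A)$ and $a_n\to a$.

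Finally, a strict action $F$ acts on $\Sigma(\A)$ by $a\mapsto F_gaF_g^{-1}$. These maps permute the pseudo-metrics, and they preserve $m$ by \eqref{eq:intertwine}. Lemma~\ref{lem:bary} provides a fixed point.
\end{proof}

\section{Frobenius-Schur theorem for arbitrary $C^*$-categories}\label{sec:FS}

In this section, $\A$ and $\B$ are arbitrary $C^*$-categories.

\subsection{Making an action $*$-compatible}

\begin{theorem}\label{thm:unitarize}
\begin{enumerate}
\item Every action of $G$ on $\A$ is similar to a $*$-compatible action.
\item Let $(E,\xi):(\A,F)\to(\B,F')$ be an equivariant equivalence between $*$-compatible actions. Then there is a $*$-compatible equivariant equivalence $(E',\xi')$ between them with $E'X=EX$ for all $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the notation of \S\ref{subsec:strict} and put $a=\pi^\#(*)\in\Sigma(\tilde\A)$. Then $\iota:\A\to(\tilde\A,a)$ is a $*$-functor.

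(1) By Theorem~\ref{thm:midpoint}, $\tilde F$ commutes with some $b\in\Sigma(\tilde\A)$. So $\tilde F$ is a $*$-compatible action on $(\tilde\A,b)$. Apply Lemma~\ref{lem:transport} to the $*$-functor $R_{a,b}\,\iota:\A\to(\tilde\A,b)$. We obtain a $*$-compatible action $F^0$ on $\A$ and equivariant equivalences
\[
 (\A,F^0)\xrightarrow{\ R_{a,b}\,\iota\ }(\tilde\A,\tilde F)\xrightarrow{\ \pi\ }(\A,F).
\]
Their composite fixes every object.

(2) Now $\gamma$ is unitary, so $\tilde F$ commutes with $a$. Likewise $\tilde F'$ commutes with $a'=(\pi')^\#(*)$. By Lemma~\ref{lem:strict}(3), $\tilde F$ also commutes with $b=\tilde E^\#a'$. It therefore commutes with $b\circ a$, and with $R_{a,b}$ by \eqref{eq:intertwine}. Hence each arrow in
\[
 \A\xrightarrow{\ \iota\ }(\tilde\A,a)\xrightarrow{\ R_{a,b}\ }(\tilde\A,b)
 \xrightarrow{\ \tilde E\ }(\tilde\B,a')\xrightarrow{\ \pi'\ }\B
\]
is a $*$-compatible equivariant equivalence. The composite sends $X$ to $EX$.
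\end{proof}

\subsection{Making an equivariant structure unitary}

Let $U(X)$ be the unitary group of $\End(X)$. Let $Z_u^\omega(F,X)$ be the set of those $j\in Z^\omega(F,X)$ for which every $j_g$ is unitary.

\begin{proposition}\label{prop:objects}
Let $F$ be $*$-compatible.
\begin{enumerate}
\item There is a strong deformation retraction of $Z^\omega(F,X)$ onto $Z_u^\omega(F,X)$ that moves each point within its $\Aut(X)$-orbit.
\item Two points of $Z_u^\omega(F,X)$ in the same $\Aut(X)$-orbit are in the same $U(X)$-orbit.
\item The stabilizer of $j\in Z_u^\omega(F,X)$ in $\Aut(X)$ deformation retracts onto its stabilizer in $U(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\Omega$ be the set of positive invertible elements of $\End(X)$. The Thompson metric
\[
 d(p,q)=\inf\{t\ge0\mid e^{-t}p\le q\le e^tp\}
\]
is complete and induces the norm topology \cite{Th}. Let $m(p,q)$ be the geometric mean, that is, the unique $x\in\Omega$ with $xp^{-1}x=q$. Both $d$ and $m$ are preserved by inversion, by the maps $p\mapsto fpf^*$ with $f$ invertible, and by fully faithful $*$-functors of any type. Hence \eqref{eq:convex} reduces to $d(p^{1/2},q^{1/2})\le\frac12d(p,q)$, which holds because the square root is operator monotone. So $\Omega$ is a midpoint space.

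Let $j\in Z^\omega(F,X)$. Since $\mu$ is unitary and $|\omega|=1$, the formula
\[
 g\cdot p=j_g\,F_g\br p\,j_g^*
\]
defines an action of $G$ on $\Omega$, and this action preserves $d$ and $m$. By Lemma~\ref{lem:bary}, the element $p(j)=\beta_{|G|}((j_gj_g^*)_{g\in G})$ is a fixed point. It depends continuously on $j$, and it equals $1$ if $j$ is unitary. For $p=p(j)$ and $j'=p^{-1/2}\cdot j$, we have
\[
 j'_g(j'_g)^*=p^{-1/2}(g\cdot p)p^{-1/2}=1.
\]
So $(t,j)\mapsto p(j)^{-t/2}\cdot j$, $0\le t\le1$, is the required retraction.

(2) Suppose that $j$ and $j'=\alpha\cdot j$ are unitary, and write $\alpha=u|\alpha|$. Then
\[
 (uj_g)\,(j_g^*|\alpha|j_g)=(j'_gF_g\br u)\,F_g\br{|\alpha|}.
\]
Both sides are polar decompositions. Hence $j'=u\cdot j$ and $j_g^*|\alpha|j_g=F_g\br{|\alpha|}$.

(3) Take $j'=j$ in the proof of (2). Raising the last identity to the power $t$ shows that $u|\alpha|^t$ stabilizes $j$ for $0\le t\le1$.
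\end{proof}

\subsection{Frobenius-Schur theorem}

Let $\chi:G\to\{\id,*\}$ be a homomorphism. For a $*$-compatible action $F$ of type $\tau$, put $F_g^\chi=F_g\circ\chi(g)$. For every unitary $u$,
\begin{equation}\label{eq:same}
 F_g^\chi\br u=F_g\br u.
\end{equation}
Hence the functors $F^\chi_g$, with the same $\mu$, form a $*$-compatible action $F^\chi$. We denote its type by $\tau\chi$. Let $\mathsf{Act}_\tau(\A)$ be the set of similarity classes of \emph{all} actions of type $\tau$ on $\A$.

\begin{theorem}\label{thm:main}
Let $\A$ be a $C^*$-category and $G$ a finite group.
\begin{enumerate}
\item There is a unique map
\[
 \mathbb D_\chi:\mathsf{Act}_\tau(\A)\to\mathsf{Act}_{\tau\chi}(\A)
\]
such that $\mathbb D_\chi[F]=[F^\chi]$ for all $*$-compatible $F$. It is bijective, and it does not depend on the choice of the $C^*$-structure on $\A$.
\item Suppose that $\mathbb D_\chi[F]=[F']$. For every object $X$ and every $\omega$, there is a homotopy equivalence
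\[
 Z^\omega(F,X)\to Z^\omega(F',X)
\]
that induces a bijection of $\Aut(X)$-orbits. A point and its image have homotopy equivalent stabilizers.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Theorem~\ref{thm:unitarize}, every class contains a $*$-compatible action $F$, and any two such representatives are related by a $*$-compatible pair $(E,\xi)$ fixing all objects. By \eqref{eq:same}, the same pair relates their twists by $\chi$. So $\mathbb D_\chi$ is well defined and unique. It is bijective because $(F^\chi)^\chi=F$.

Let $b$ be another $C^*$-structure, and put $R=R_{*,b}$. If $F$ is $*$-compatible, then $RFR^{-1}$ is $b$-compatible and similar to $F$. Its twist with respect to $b$ is $RF^\chi R^{-1}$, which is similar to $F^\chi$. Thus $b$ gives the same map.

(2) By Lemma~\ref{lem:spectrum}, an equivalence of $C^*$-categories is a homeomorphism on each morphism space. So \eqref{eq:Z} is a homeomorphism, and we may assume that $F$ is $*$-compatible and $F'=F^\chi$. By \eqref{eq:same},
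\[
 Z_u^\omega(F,X)=Z_u^\omega(F^\chi,X)
\]
as $U(X)$-spaces. Retract $Z^\omega(F,X)$ onto this space, and include it in $Z^\omega(F^\chi,X)$. The assertions follow from Proposition~\ref{prop:objects}, applied to $F$ and to $F^\chi$.
\end{proof}

Take $G=\{1,s\}$ and $\chi(s)=*$. By Remark~\ref{rem:two}, we obtain:

\begin{corollary}\label{cor:FS}
For every $C^*$-category, the rule $(J,i)\mapsto(J\circ*,i)$ on $*$-compatible real structures determines a bijection \eqref{eq:bij}. If $\J$ corresponds to $\D$, then for every object $X$ and every $\varepsilon$ there is a homotopy equivalence \eqref{eq:he} inducing a bijection of $\Aut(X)$-orbits. In particular, $\sigma_\J(X)=\nu_\D(X)$ whenever $\End(X)=\C$.
\end{corollary}

\begin{remark}
The last sentence contains \cite[Theorem 4.7]{Sh}. Now let $\A$ be the category of finite-dimensional Hilbert spaces. Let the elements outside $\ker\chi$ act by complex conjugation, or let all of $G$ act trivially. Then Theorem~\ref{thm:main} gives the comparisons of isomorphism classes and of automorphism groups obtained in \cite{RT}.
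\end{remark}

\section{$C^*$-tensor categories}\label{sec:tensor}

\subsection{Conventions}

A \emph{$C^*$-tensor category} is a $C^*$-category with a bilinear monoidal structure such that $(f\otimes f')^*=f^*\otimes f'^*$ and the constraints are unitary. We suppress the constraints, as Mac Lane's coherence theorem allows.

We add a third sign to the type of a functor, which records whether it preserves or reverses the order of tensor factors. Accordingly, $\otimes_g$ denotes $\otimes$ or its reverse. An action is \emph{monoidal} if each $F_g$ is a strong monoidal functor, with structure maps
\[
 t_g:F_gX\otimes_gF_gY\to F_g(X\otimes Y),\qquad t^0_g:\mathbf 1\to F_g\mathbf 1
\]
(identities for $g=1$), and each $\mu_{g,h}$ is monoidal. Here $F_gF_h$ has the tensor structure $F_g\br{t_h}t_g$. For equivariant equivalences and similarities, we now require $E$ and all $\xi_g$ to be monoidal. For $*$-compatibility, we also require the structure maps of the functors to be unitary.

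\subsection{Frobenius-Schur theorem for $C^*$-tensor categories}

\begin{theorem}\label{thm:tensor}
Theorems~\ref{thm:unitarize} and~\ref{thm:main} hold for monoidal actions of a finite group on arbitrary $C^*$-tensor categories.
\end{theorem}
\begin{proof}
We supply the monoidal versions of the three tools used in \S\ref{sec:FS}.

\emph{Transport.} In Lemma~\ref{lem:transport}, define the structure maps of $F_g$ by requiring $\xi_g$ to be monoidal. Then $\mu$ is monoidal by \eqref{eq:equivariant}. The new maps are unitary when the given ones are.

\emph{Strictification.} Let $W$ be the free monoid on the letters $(k,X)$. For $w\in W$, let $\pi w$ be the tensor product of the objects $F_kX$ attached to its letters. Define $\tilde\A$ as before, but with object set $W$. It is a strict monoidal category, and $\pi$ and $\iota$ are monoidal equivalences whose structure maps are the suppressed constraints.

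Let $g$ act on words letter by letter, reversing their order if $F_g$ reverses tensor products. Extend $\gamma$ and $\delta$ from letters to words by
\[
 \gamma_{g,ww'}=(\gamma_{g,w}\otimes_g\gamma_{g,w'})\,t_g^{-1},\qquad
 \delta_{ww'}=t_E\,(\delta_w\otimes\delta_{w'}),
\]
using $(t_g^0)^{-1}$ and $t_E^0$ for the empty word. This is consistent by the coherence of $t_g$ and $t_E$. Regard $W$ as a discrete monoidal category. Both sides of \eqref{eq:gamma} are then monoidal transformations between the same two monoidal functors on $W$, and the same is true of \eqref{eq:delta}. These identities hold on letters, so they hold on all words. Thus the proof of Lemma~\ref{lem:strict} applies.

The functors $\tilde F_g$ and $\tilde E$ are strict monoidal by the naturality of $t_g$ and $t_E$, and $\gamma_g$ is monoidal by construction. The transformation in Lemma~\ref{lem:strict}(2) is monoidal because $\tilde F_g\iota$ and $\iota F_g$ both have the structure maps $t_g$ and $t_g^0$.

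\emph{Fixed points.} Let $\Sigma^\otimes\subset\Sigma(\tilde\A)$ consist of those $a$ with $a(f\otimes f')=a(f)\otimes a(f')$. This set is closed and $G$-stable, and it contains $\pi^\#(*)$. For $a\in\Sigma^\otimes$, tensoring with an object is a $*$-functor, so $\|f\otimes f'\|_a\le\|f\|_a\|f'\|_a$. For $a,b\in\Sigma^\otimes$, the functor $P=b\circ a$ is strict monoidal. By Lemma~\ref{lem:bilinear}, so is every $P^z$. Hence $R_{a,b}$ is strict monoidal and $m(a,b)\in\Sigma^\otimes$. By Lemma~\ref{lem:bary}, $G$ has a fixed point in $\Sigma^\otimes$.

The functor $R_{a,b}$ is also strict monoidal for two $C^*$-tensor structures $a,b$ on $\A$ itself. Indeed, the constraints are unitary for both, so they are fixed by $P$ and hence by $P^z$. With these changes, every functor and natural isomorphism in the proofs of Theorems~\ref{thm:unitarize} and~\ref{thm:main} is monoidal, and those proofs apply.
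\end{proof}

For $G=\{1\}$, we obtain the following extension of the uniqueness theorem of \cite{Re}.

\begin{corollary}
If two $C^*$-tensor categories are equivalent as linear monoidal categories, then they are unitarily monoidally equivalent.
\end{corollary}

\section{$W^*$-categories}\label{sec:W}

\subsection{Equivalence versus similarity}

We use the Kadison-Sakai theorem: every derivation of a von Neumann algebra $M$ has the form $[k,-]$ with $k\in M$ \cite[Theorem 4.1.6]{Sa}. If the derivation $L$ satisfies $L(x^*)=-L(x)^*$, then $[k^*,-]=[k,-]$, so $k$ can be chosen self-adjoint.

An object $K$ is a \emph{generator} if for each non-zero $f:X\to Y$ there is $h:K\to X$ with $fh\ne0$. For instance, the universal representation of a $C^*$-algebra is a generator of its category of representations.

\begin{proposition}\label{prop:generator}
Let $\A$ be a $W^*$-category with a generator. Every equivalence $E$ from $\A$ to a $C^*$-category is isomorphic to a $*$-functor, and every action of $G$ on $\A$ is equivalent to a $*$-compatible one. Corollary~\ref{cor:FS} holds for $\A$ with equivalence in place of similarity.
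\end{proposition}
\begin{proof}
Put $b=E^\#(*)$ and $P=b\circ*$. For a finite set $I$ of objects, $M_I=\bigoplus_{X,Y\in I}\Hom(X,Y)$ is a von Neumann algebra. By Proposition~\ref{prop:polar} and its proof, $L=\log P$ is a derivation of $M_I$ with $L(x^*)=-L(x)^*$, and it kills each $\id_X$. So there are self-adjoint elements $k_X\in\End(X)$, $X\in I$, with
\begin{equation}\label{eq:inner}
 L(f)=k_Yf-fk_X\qquad(f:X\to Y,\ X,Y\in I).
\end{equation}
They are unique up to adding a self-adjoint central element of $M_I$.

Fix a generator $K$ and a solution $k_K$ for $I=\{K\}$. If $K\in I$, the map $z\mapsto z_K$ from the centre of $M_I$ to the centre of its corner $\End(K)$ is surjective. It is injective because $z_Xh=hz_K$ for all $h:K\to X$. So $k_K$ extends uniquely to a solution on each such $I$, and we get a solution of \eqref{eq:inner} on all objects. Then $R_{*,b}(f)=e^{k_Y/2}fe^{-k_X/2}$, and $E$ is isomorphic to the $*$-functor $ER_{*,b}$.

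Given an action $F$, Theorem~\ref{thm:unitarize} provides an equivariant equivalence from $F$ to a $*$-compatible action. We may now replace its underlying functor by an isomorphic $*$-functor. By Lemma~\ref{lem:transport}, $F$ is equivalent to a $*$-compatible action. The last assertion follows from this, from Corollary~\ref{cor:FS}, and from the bijection of \cite[Theorem 4.4]{Sh} recalled in the introduction, which is valid for every $C^*$-category.
\end{proof}

\subsection{Example. The branches of a tree}

Take a rooted tree in which each vertex has finitely many children, at least two, and no two vertices have the same number of children. Such a tree is easily built level by level, and it has no non-trivial automorphism. Let $V$ be its countable vertex set, and let $|v|$ be the distance of $v$ from the root. A \emph{branch} is the vertex set of an infinite ray from the root. The branches form a Cantor space $\partial V$, and distinct branches have finite intersection.

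Let $\mathcal T$ be the category with object set $\partial V$ and
\[
 \Hom(s,t)=\ell^\infty(s\cap t)\subset\ell^\infty(V).
\]
Composition is the pointwise product, and $*$ is complex conjugation. This is the full category of the normal $\ell^\infty(V)$-modules $\ell^2(t)$, so it is a $W^*$-category. Distinct objects are non-isomorphic, since $\Hom(s,t)$ is finite-dimensional exactly when $s\ne t$.

\begin{theorem}\label{thm:tree}
\begin{enumerate}
\item $\mathcal T$ has an autoequivalence that is not isomorphic to any $*$-functor.
\item $\mathcal T$ has at least $2^{\mathfrak c}$ equivalence classes of dual structures.
\item $\mathcal T$ has at most $\mathfrak c$ equivalence classes of real structures.
\end{enumerate}
\end{theorem}
\begin{proof}
We write $1_v$ for the indicator function of a vertex $v$.

(1) For any function $\lambda:\partial V\to\R$, define an automorphism $E_\lambda$ fixing all objects by
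\[
 E_\lambda(f)(v)=e^{(\lambda(t)-\lambda(s))|v|}f(v)\qquad(f:s\to t).
\]
The right-hand side is bounded because $s\cap t$ is finite unless $s=t$. Let $\Lambda$ be the set of those $\lambda$ for which $E_\lambda$ is isomorphic to a $*$-functor.

Let $\lambda\in\Lambda$. The $*$-functor in question fixes all objects and is isometric. It has the form $f\mapsto\theta_tE_\lambda(f)\theta_s^{-1}$, with $\theta_t$ invertible in $\ell^\infty(t)$. Taking $f=1_v$, we see that
\[
 \varphi(v)=\lambda(t)|v|+\log|\theta_t(v)|
\]
does not depend on the branch $t$ through $v$. Since $\log|\theta_t|$ is bounded on $t$,
\[
 \lambda(t)=\lim_{v\in t,\ |v|\to\infty}\varphi(v)/|v|.
\]
So $\lambda$ is determined by $\varphi\in\R^V$, and $|\Lambda|\le\mathfrak c$. There are $2^{\mathfrak c}$ functions $\lambda$ in all, which proves (1).

(2) Let $D_0$ fix the objects and send $f\in\Hom(s,t)$ to the same function in $\Hom(t,s)$. Put $D_\lambda=E_\lambda D_0$. Then $D_\lambda D_{\lambda'}=E_{\lambda-\lambda'}$. So $(D_\lambda,\id)$ is a dual structure, and $D_\lambda\cong D_{\lambda'}$ implies $\lambda-\lambda'\in\Lambda$. Each equivalence class therefore contains at most $\mathfrak c$ of these $2^{\mathfrak c}$ choices.

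(3) Let $(J,i)$ be a real structure. The functor $J$ permutes the branches and preserves the numbers $|s\cap t|=\dim\Hom(s,t)$. This permutation is therefore induced by an automorphism of the rooted tree, so it is trivial.

For $s\ne t$, the composites $t\to s\to t$ form the ideal $\ell^\infty(s\cap t)$ of $\End(t)$. Hence $J$ preserves this ideal and fixes its unit. Every non-empty finite initial segment of $t$ has the form $s\cap t$, so $J$ fixes each $1_v\in\End(t)$. It follows that
\[
 J(f)=c_{ts}\bar f\qquad(f:s\to t)
\]
for functions $c_{ts}:s\cap t\to\C^\times$ with $c_{tt}=1$ and $c_{ut}c_{ts}=c_{us}$ on $s\cap t\cap u$. The naturality of $i$ gives $|c_{ts}|^2=i_t/i_s$ on $s\cap t$. Choose a branch $r(v)$ through each vertex $v$, and put
\[
 \theta_t(v)=|i_t(v)|^{1/2}\,\frac{c_{t,r(v)}(v)}{|c_{t,r(v)}(v)|}.
\]
Then $\theta_t$ is invertible in $\ell^\infty(t)$, and $c_{ts}=\theta_t/\theta_s$. Thus $J$ is isomorphic to the covariant functor $J_0:f\mapsto\bar f$. So $(J,i)$ is equivalent to $(J_0,i')$ for some natural automorphism $i'$ of the identity functor. Such an $i'$ is given by a function on $V$, and there are only $\mathfrak c$ of these.
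\end{proof}

\begin{remark}
The proof of (1) shows that each $\lambda\in\Lambda$ is a pointwise limit of a sequence of continuous functions. By Baire's theorem, it has a point of continuity. So the indicator function of a countable dense set of branches gives an explicit counterexample to Problem~\ref{pr:2}.
\end{remark}

\appendix

\section{The lifting problem}\label{sec:lift}

\subsection{Admissible representations}

Let $A$ be a unital $*$-algebra with a real form, that is, with an anti-linear multiplicative involution $a\mapsto\bar a$. No compatibility with $*$ is assumed. Put $S(a)=(\bar a)^*$. Then $S^{-1}(a)=\overline{a^*}$ and $S^{-2}(\bar a)=\overline{S^2(a)}$.

Let $\Rep(A)$ be the $C^*$-category of $*$-representations $(X,\pi_X)$ by bounded operators on Hilbert spaces. The continuous dual $X^\vee$ consists of the functionals $\phi_x=\langle x|-\rangle$. It is an $A$-module by
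\[
 a\phi_x=\phi_x\circ\pi_X(S(a))=\phi_{\bar ax}.
\]
A \emph{lift} on a full subcategory $\mathcal C\subset\Rep(A)$ is a choice of inner products on the modules $X^\vee$ that makes $X\mapsto X^\vee$ a $*$-functor $\mathcal C\to\mathcal C$. We always require inner products on $X^\vee$ to induce its usual topology.

Call $X$ \emph{admissible} if some such inner product makes $X^\vee$ a $*$-representation. These inner products have the form $\langle\phi_x|\phi_y\rangle=\langle y|hx\rangle$, with $h$ positive and invertible. The condition for a $*$-representation is $\pi_X(S(a))h=h\pi_X(S^{-1}(a))$. So $X$ is admissible if and only if there is a positive invertible operator $h$ with
\begin{equation}\label{eq:h}
 h\pi_X(a)h^{-1}=\pi_X(S^2(a))\qquad(a\in A).
\end{equation}
The difficulty is to choose $h$ naturally in $X$. Theorem~\ref{thm:tree}(1) shows that such a choice is not always possible in a general $W^*$-category.

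\subsection{Existence of a lift}

\begin{theorem}\label{thm:lift}
\begin{enumerate}
\item Every admissible $X$ has a canonical positive invertible solution $g_X\in\pi_X(A)''$ of \eqref{eq:h}, natural in $X$. These operators define a lift on the category of all admissible representations.
\item A full subcategory $\mathcal C\subset\Rep(A)$ closed under isomorphisms has a lift if and only if $X^\vee$ is boundedly isomorphic to an object of $\mathcal C$ for every $X\in\mathcal C$.
\item If $A$ is a $C^*$-algebra, then every $X\in\Rep(A)$ is admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $h$ satisfy \eqref{eq:h}, and put $M_X=\pi_X(A)''$. The operator $\Ad h$ on $\mathcal B(X)$ has positive spectrum and preserves $M_X$. So its logarithm $[\log h,-]$ preserves $M_X$. By the Kadison-Sakai theorem, there is a self-adjoint $k\in M_X$ such that $e^k$ satisfies \eqref{eq:h}. If $k'$ is another such element, then $e^{-k'}e^k$ is central. Hence $k$ and $k'$ commute, and $k-k'$ is central.

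Let $c(k)$ be the central cover of $k$, that is, its least self-adjoint central majorant \cite[\S2.6]{Pe}. For self-adjoint central $z$ we have $c(k+z)=c(k)+z$. So exactly one choice $k_X$ of $k$ satisfies
\begin{equation}\label{eq:normal}
 c(k_X)=c(-k_X).
\end{equation}
Put $g_X=e^{k_X}$. Condition \eqref{eq:normal} replaces the trace normalization of \cite{BNS,Sh}, which is not available here.

If $X$ and $Y$ are admissible, so is $X\oplus Y$. The restriction map $M_{X\oplus Y}\to M_X$ is a surjective normal $*$-homomorphism. Up to isomorphism it is the cut-down by a central projection, so it commutes with $c$. The same holds for $Y$. Hence $g_{X\oplus Y}=g_X\oplus g_Y$. A morphism $f:X\to Y$ defines an element of the commutant of $M_{X\oplus Y}$, so $fg_X=g_Yf$.

Let $DX$ be $X^\vee$ with the inner product $\langle\phi_x|\phi_y\rangle=\langle y|g_Xx\rangle$. The map $v:x\mapsto\phi_{g_X^{-1/2}x}$ is an anti-unitary from $X$ to $DX$, and
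\[
 v^{-1}\pi_{DX}(a)v=g_X^{1/2}\pi_X(\bar a)g_X^{-1/2}.
\]
So $M_{DX}=vM_Xv^{-1}$. The element $-vk_Xv^{-1}$ satisfies \eqref{eq:normal}, and its exponential satisfies \eqref{eq:h} for $DX$ because $S^{-2}(\bar a)=\overline{S^2(a)}$. Thus $DX$ is admissible, and
\begin{equation}\label{eq:gD}
 g_{DX}\,\phi_x=\phi_{g_X^{-1}x}.
\end{equation}
Finally, the transpose of $f:X\to Y$ is given by $D(f)\phi_y=\phi_{f^*y}$. Hence
\[
 \langle\phi_x|D(f)\phi_y\rangle=\langle y|fg_Xx\rangle=\langle y|g_Yfx\rangle=\langle D(f^*)\phi_x|\phi_y\rangle,
\]
and $D$ is a $*$-functor.

(2) The condition is clearly necessary. If it holds, then the objects of $\mathcal C$ are admissible and $D$ preserves $\mathcal C$.

(3) Regard $A$ as a category with one object, and pull back $*$ along $a\mapsto\bar a$. This gives a $C^*$-structure $b$ with $b\circ*=S^{-2}$. By Proposition~\ref{prop:polar}, $S^2=e^L$ for a bounded derivation $L$ with $L(a^*)=-L(a)^*$. The extension of $L$ to the bidual $A^{**}$ is $[k,-]$ for a self-adjoint $k\in A^{**}$. The image of $e^k$ in $\mathcal B(X)$ satisfies \eqref{eq:h}.
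\end{proof}

\begin{corollary}
Let $X$ be admissible, of any dimension and possibly reducible, and let $\varepsilon=\pm1$. The following two spaces are homotopy equivalent, and their $\Aut(X)$-orbits are in bijection:
\begin{enumerate}
\item the bounded anti-linear operators $j$ on $X$ with $j(ax)=\bar aj(x)$ and $j^2=\varepsilon$;
\item the bounded bilinear forms $\beta$ that induce an isomorphism $X\to X^\vee$ and satisfy $\beta(ax,y)=\beta(x,S(a)y)$ and $\beta(y,g_Xx)=\varepsilon\beta(x,y)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Put $J=D\circ*$, so that $J(f)\phi_x=\phi_{fx}$. Define $\eta_X:X\to JJX$ by $\eta_X(x)=\phi_{\phi_x}$. Explicitly, $\eta_X(x)(\psi)=\psi(g_Xx)$ for $\psi\in X^\vee$. This is a natural isomorphism of modules with $\eta_{JX}=J(\eta_X)$, and it is unitary by \eqref{eq:gD}. So $\J=(J,\eta)$ is a $*$-compatible real structure on the admissible representations, and it corresponds to $\D=(D,\eta)$. The two spaces are $\Real^\varepsilon_\J(X)$ and $\Form^\varepsilon_\D(X)$, and Corollary~\ref{cor:FS} applies.
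\end{proof}

\begin{remark}
Admissibility is a genuine condition. Take $A=\C[x]$ with $x^*=x$ and $\bar x=x+\sqrt{-1}$. Then $S^2(x)=x-2\sqrt{-1}$, and comparing spectra in \eqref{eq:h} shows that no non-zero representation is admissible.

Even for a $C^*$-algebra, the operators $g_X$ need not come from an element of $A$, as was suspected in \cite[Remark 5.7]{Sh}. Let $A$ be the algebra of scalar plus compact operators on $\ell^2\oplus\ell^2$. Let $g=2\oplus\frac12$, and let $C$ be an anti-unitary involution exchanging the two summands. Then $\bar a=g^{-1/2}CaCg^{1/2}$ defines a real form with $S^2=\Ad g$. Only non-zero multiples of $g$ implement this automorphism, and none of them lies in $A$.
\end{remark}

\end{document}
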